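# Jordan blocks and typical representations of Takiff superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a basic classical, periplectic or queer Lie superalgebra. We show that every Jordan block of category $\mathcal O$ for the Takiff superalgebra $\mathfrak g_\ell$, typical or not, is equivalent to a Jordan block for the stabilizer of the top component of its weight, with an extra Clifford factor in the queer case. This gives closed formulas for all irreducible characters and Verma multiplicities in terms of ordinary category $\mathcal O$. We also extend the typical equivalence of Chen and Wang from category $\mathcal O$ to arbitrary modules, and from type I to all basic classical types in the strongly typical case. Finally, we prove a periplectic analogue.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$. Modules are supermodules and morphisms are even. Let $\mathfrak g$ be a finite-dimensional Lie superalgebra, put $\mathfrak e=\mathfrak g_{\bar0}$, and let $\ell\ge1$. For a subspace $\mathfrak v\subseteq\mathfrak g$, put $\mathfrak v_\ell=\mathfrak v\otimes\mathbb C[\theta]/(\theta^{\ell+1})$.

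When discussing category $\mathcal O$ we fix the following data.

- An abelian subalgebra $\mathfrak t\subseteq\mathfrak e$ that acts diagonalizably on $\mathfrak g$ and is its own centralizer in $\mathfrak e$. Its set of roots is $\Phi$.
- An additive map $\mathbb Z\Phi\to\mathbb R$ that vanishes on no root. Its sign splits $\Phi=\Phi^+\sqcup\Phi^-$, and splits each $\mathfrak t$-stable subspace as $\mathfrak v=\mathfrak v^-\oplus\mathfrak v^0\oplus\mathfrak v^+$.

Thus the Borel subalgebra $\mathfrak b=\mathfrak g^0\oplus\mathfrak g^+$ is arbitrary. Let $Q_+$ be the monoid generated by $\Phi^+\cup(-\Phi^-)$. With $\operatorname{Sym}$ denoting the supersymmetric algebra, put
$$P(\mathfrak v)=\operatorname{ch}\operatorname{Sym}(\mathfrak v^-),\qquad \rho(\mathfrak v)=\tfrac12\operatorname{str}\big(\operatorname{ad}(\cdot)|_{\mathfrak v^+}\big)\in\mathfrak t^*.$$

The category $\mathcal O(\mathfrak g_\ell)$ consists of the finitely generated, $\mathfrak t$-semisimple, locally $\mathfrak b_\ell$-finite modules. For $\kappa=(\kappa_1,\dots,\kappa_\ell)\in(\mathfrak t^*)^\ell$, the *Jordan block* $\mathcal O^\kappa(\mathfrak g_\ell)$ consists of those modules on which $t\theta^j-\kappa_j(t)$ is locally nilpotent for all $t\in\mathfrak t$ and $1\le j\le\ell$.

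Each pair $(\lambda,\kappa)$ with $\lambda\in\mathfrak t^*$ is a character of $\mathfrak t_\ell$. The corresponding quotient of $U(\mathfrak g^0_\ell)$ is a possibly degenerate Clifford superalgebra. Up to parity it has one simple module, whose dimension we call $d(\lambda,\kappa)$. Inducing this module from $\mathfrak b_\ell$ gives the Verma module $M(\lambda,\kappa)$, with simple top $L(\lambda,\kappa)$. For these two modules put $\overline{\operatorname{ch}}=\operatorname{ch}/d(\lambda,\kappa)$, and define numbers $m_\kappa(\lambda,\nu)$ by
$$\overline{\operatorname{ch}}\,M(\lambda,\kappa)=\sum_\nu m_\kappa(\lambda,\nu)\,\overline{\operatorname{ch}}\,L(\nu,\kappa).$$
The composition multiplicity, ignoring parity, is $m_\kappa(\lambda,\nu)\,d(\lambda,\kappa)/d(\nu,\kappa)$. If $\mathfrak g^0=\mathfrak t$, then $d=1$ and these normalizations disappear.

Call $\mathfrak g$ *quadratic* if $\mathfrak g^0=\mathfrak t$ and $\mathfrak g$ has an even nondegenerate invariant supersymmetric form. Reductive Lie algebras are quadratic. So are the *basic classical* superalgebras, by which we mean $\mathfrak{gl}(m|n)$ and the simple basic ones. Call $\mathfrak g$ *classical* if it is a direct sum of quadratic superalgebras and copies of $\mathfrak{pe}(n)$ and $\mathfrak q(n)$, the latter two with their diagonal tori.

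### 1.2. Previous results

Chen and Wang [CW, Theorem 2] proved that Kac induction gives $\mathcal O^\kappa(\mathfrak e_\ell)\simeq\mathcal O^\kappa(\mathfrak g_\ell)$ when $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, the Borel subalgebra is distinguished, and $\kappa$ is typical. Here typical means that $\kappa_\ell$ is orthogonal to no isotropic odd root. Their theorem determines the typical Verma multiplicities for these two families. For $\mathfrak{pe}(n)$ they determined which highest weight Kac modules are simple, and they proposed finding a Takiff analogue of Serganova's equivalence [Se].

For reductive Lie algebras, Chaffe [Ch] and Chaffe–Topley [CT] reduced every Jordan block to a Levi subalgebra and obtained a recursion for Verma multiplicities. For semisimple $\mathfrak g$, Chen–Huang–Zhou [CHZ] give closed character formulas for almost all simple highest weight modules, and for all of them when $\mathfrak g=\mathfrak{sl}_3$.

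Finite-dimensional irreducible characters in the super case are treated in [CM, CW]. In type II, Wang–Wang–Xu [WWX] classify the simple Whittaker modules for $\mathfrak{osp}(1|2)$ with $\ell=1$. They note that Kac induction does not directly extend to type II.

### 1.3. New results

Extend $\xi\in\mathfrak t^*$ by zero on $\mathfrak g_{\bar1}$ and on all root spaces. Its *stabilizer* is the subalgebra $\{x\in\mathfrak g:\xi([x,\mathfrak g])=0\}$, which contains $\mathfrak t$.

**Theorem A.** *Let $\mathfrak l$ be the stabilizer of $\kappa_\ell$. Suppose that $\mathfrak g=\mathfrak l\oplus\mathfrak m$ as $\mathfrak l$-modules; for classical $\mathfrak g$ this holds for every $\kappa$. Let $\mathrm{Cl}$ be the nondegenerate Clifford superalgebra on $(\ell+1)\dim\mathfrak m^0$ generators. Let $\mathcal O^\kappa(\mathfrak l_\ell;\mathrm{Cl})$ be the category of $\mathrm{Cl}\otimes U(\mathfrak l_\ell)$-modules whose restriction lies in $\mathcal O^\kappa(\mathfrak l_\ell)$. Then there is an equivalence*
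$$F:\mathcal O^\kappa(\mathfrak l_\ell;\mathrm{Cl})\xrightarrow{\ \sim\ }\mathcal O^\kappa(\mathfrak g_\ell),\qquad \operatorname{ch}F(N)=e^{-(\ell+1)\rho(\mathfrak m)}P(\mathfrak m)^{\ell+1}\operatorname{ch}N.$$
*If $\mathfrak g^0=\mathfrak t$, then $\mathrm{Cl}=\mathbb C$, and $F$ sends the Verma and simple modules of highest weight $(\lambda+(\ell+1)\rho(\mathfrak m),\kappa)$ to $M(\lambda,\kappa)$ and $L(\lambda,\kappa)$.*

For basic classical $\mathfrak g$, call $\xi$ *strongly typical* if $(\xi,\alpha)\ne0$ for every odd root $\alpha$. This agrees with typicality except for $\mathfrak{osp}(2m+1|2n)$ and $G(3)$. Let $\rho_{\bar1}$ be the half sum of the positive odd roots.

**Corollary 1.**

1. *Let $\mathfrak g$ be basic classical and let $\kappa_\ell$ be strongly typical. Then $\mathcal O^\kappa(\mathfrak g_\ell)\simeq\mathcal O^\kappa(\mathfrak e_\ell)$. Verma and simple modules correspond under $\lambda\mapsto\lambda-(\ell+1)\rho_{\bar1}$.*
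2. *Let $\mathfrak g=\mathfrak{pe}(n)$ and let $\kappa$ be typical, that is, let $\kappa_\ell$ have distinct coordinates. Then $\mathcal O^\kappa(\mathfrak g_\ell)\simeq\mathcal O^\kappa((\mathfrak{pe}(1)^{\oplus n})_\ell)$. This category is not equivalent to $\mathcal O^\kappa(\mathfrak e_\ell)$.*

Now let $\mathfrak g$ be classical and let $\kappa$ be arbitrary. Put $\mathfrak l^{(\ell+1)}=\mathfrak g$. For $j=\ell,\dots,1$, let $\mathfrak l^{(j)}$ be the stabilizer of $\kappa_j$ in $\mathfrak l^{(j+1)}$, and let $\mathfrak m^{(j)}$ be an invariant complement to it. Set $\mathfrak k=\mathfrak l^{(1)}$ and
$$\sigma=\sum_{j=1}^\ell(j+1)\rho(\mathfrak m^{(j)}),\qquad \sum_{\beta\in Q_+}p(\beta)e^{-\beta}=P(\mathfrak k)^\ell\prod_{j=1}^\ell P(\mathfrak m^{(j)})^{\ell-j}.$$
The symbols $M_{\mathfrak k}$, $L_{\mathfrak k}$ and $m_{\mathfrak k}$ refer to the ordinary category $\mathcal O$ of $\mathfrak k$, that is, to the case $\ell=0$.

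**Theorem B.** *For every classical $\mathfrak g$ and all $\lambda,\nu,\kappa$,*
$$\overline{\operatorname{ch}}\,L(\lambda,\kappa)=e^{-\sigma}\prod_{j=1}^\ell P(\mathfrak m^{(j)})^{j+1}\cdot\overline{\operatorname{ch}}\,L_{\mathfrak k}(\lambda+\sigma),\tag{1}$$
$$m_\kappa(\lambda,\nu)=\sum_{\beta\in Q_+}p(\beta)\,m_{\mathfrak k}(\lambda+\sigma-\beta,\ \nu+\sigma).\tag{2}$$
*The sum in (2) is finite.*

For $\mathfrak g=\mathfrak{gl}(m|n)$, the algebra $\mathfrak k$ is a sum of general linear superalgebras, whose irreducible characters are known [CLW, CMW]. Theorem B therefore solves the character and multiplicity problems for Takiff $\mathfrak{gl}(m|n)$ completely. In general it reduces them to $\ell=0$, and we claim nothing new about that case. For Lie algebras, (1) is a closed formula for all highest weights, although there the characters are already determined by the recursion of [CT].

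The last theorem concerns arbitrary modules. Put $S=U(\mathfrak e\theta^\ell)=\mathbb C[\mathfrak e^*]$, and let
$$D=\det\big([x_i,x_j]\theta^\ell\big)\in S,$$
where $(x_i)$ is a basis of $\mathfrak g_{\bar1}$. A subscript $f$ denotes Ore localization at the powers of a nonzero $f\in S$.

We say that $\mathfrak g$ has *type I* if it has a $\mathbb Z$-grading $\mathfrak u'\oplus\mathfrak e\oplus\mathfrak u$ in degrees $-1,0,1$. The Kac functor $K$ is then induction from $\mathfrak e_\ell\oplus\mathfrak u_\ell$, with $\mathfrak u_\ell$ acting by zero. For $\mathfrak{pe}(n)$ we take $\mathfrak u$ to be the symmetric matrices, as in [CW], and we identify $\mathfrak e^*$ with $\mathfrak{gl}(n)$ by the trace form.

**Theorem C.**

1. *Let $\mathfrak g$ be any finite-dimensional Lie superalgebra with $D\neq0$. If $\ell$ is odd or $\mathfrak g$ has type I, then $U(\mathfrak g_\ell)_D$ is a matrix superalgebra of size $2^{(\ell+1)\dim\mathfrak g_{\bar1}/2}$ over $U(\mathfrak e_\ell)_D$. In type I, the Morita equivalence is given by $K$.*
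2. *Let $\mathfrak g$ be basic classical, let $\ell\geq1$ be arbitrary, and let $\xi$ be strongly typical. Let $\mathfrak z\subset S^{\mathfrak e}$ be the maximal ideal of $\xi$. Then the categories of all $\mathfrak z$-power torsion modules over $\mathfrak g_\ell$ and over $\mathfrak e_\ell$ are equivalent.*
3. *Let $\mathfrak g=\mathfrak{pe}(n)$, and let $J\subseteq S$ be the ideal of the variety of matrices having no cyclic vector. For $0\neq f\in J$, for example the discriminant, $U(\mathfrak g_\ell)_f$ modulo a nilpotent ideal is a matrix superalgebra over $U(\mathfrak e_\ell)_f$. For every simple $\mathfrak e_\ell$-module $V$,*
$$K(V)\text{ is simple}\iff JV\ne0.$$

Part (1) contains [CW, Theorem 2], because $D$ acts invertibly on the typical blocks considered there. Part (2) is the Takiff analogue of Gorelik's theorem [Go]. Part (3) and Corollary 1(2) answer the periplectic question of [CW].

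**Sources of the method.** Splitting a Weyl algebra off a completed enveloping algebra, and transporting modules across the splitting, is Losev's method for $W$-algebras [L1, L2]. A super version is in [SX]. The invariant complement is Molino's condition from the theory of transverse Poisson structures. Here we need a splitting that is equivariant for the nonreductive algebra $\mathfrak l_\ell$, and we construct it directly. The $\theta$-grading then makes it converge on category $\mathcal O$. Unlike [CT], we use neither central characters nor twisting functors. Theorem C uses a variant of the standard filtration that degenerates an enveloping superalgebra to a Clifford algebra.

## 2. Stabilizers

**Lemma 2.** *If $\mathfrak g$ is classical and $\xi\in\mathfrak t^*$, then the stabilizer $\mathfrak l$ of $\xi$ is classical and has an $\mathfrak l$-stable complement.*

*Proof.* We may treat each summand separately.

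If $\mathfrak g$ is quadratic, write $\xi=(h,\cdot)$ with $h\in\mathfrak t$. Then $\mathfrak l=\ker\operatorname{ad}h$ is quadratic, and $\mathfrak m=\operatorname{im}\operatorname{ad}h$ is an invariant complement.

Write elements of $\mathfrak{pe}(n)$ as $\left(\begin{smallmatrix}a&b\\c&-a^t\end{smallmatrix}\right)$ with $b$ symmetric and $c$ skew. Write elements of $\mathfrak q(n)$ as $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$. In both cases $\xi$ takes the value $\sum_i\xi_ia_{ii}$, and on the even part
$$\xi([a,a'])=\sum_{i,j}(\xi_i-\xi_j)a_{ij}a'_{ji}.$$
On the odd parts we have, respectively,
$$\xi([b,c])=\sum_{i<j}(\xi_i-\xi_j)b_{ij}c_{ji},\qquad \xi([b,b'])=\sum_{i,j}(\xi_i+\xi_j)b_{ij}b'_{ji}.$$

Define $h\in\mathfrak{gl}(n|n)$ by $h=\operatorname{diag}(\xi,\xi)$ for $\mathfrak{pe}(n)$ and $h=\operatorname{diag}(\xi,-\xi)$ for $\mathfrak q(n)$. The formulas show that $\mathfrak l=\mathfrak g\cap\ker\operatorname{ad}h$. The remaining matrix entries span $\mathfrak m=\mathfrak g\cap\operatorname{im}\operatorname{ad}h$, which is $\mathfrak l$-stable. With $n_z=\#\{i:\xi_i=z\}$, we obtain, respectively,
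$$\mathfrak l\cong\bigoplus_z\mathfrak{pe}(n_z),\qquad \mathfrak l\cong\mathfrak q(n_0)\oplus\bigoplus_{\{z,-z\},\ z\ne0}\mathfrak{gl}(n_z|n_{-z}).\qquad\blacksquare$$

Theorems A and B also apply to $\mathfrak{sl}(n|n)$ for $n\geq 2$. Extend the weights to $\mathfrak{gl}(n|n)$, keep the same complements, and intersect the stabilizers with $\mathfrak{sl}(n|n)$.

## 3. An equivariant splitting

Assume the hypothesis of Theorem A. Put
$$\xi=\kappa_\ell,\qquad\mathfrak G=\mathfrak g_\ell,\qquad\mathfrak L=\mathfrak l_\ell,\qquad\mathfrak M=\mathfrak m_\ell.$$
Define $\Xi\in\mathfrak G^*$ by $\Xi(x\theta^i)=\delta_{i\ell}\,\xi(x)$, and put $\omega(x,y)=\Xi([x,y])$. The form $\omega$ has radical $\mathfrak L$. It is nondegenerate on $\mathfrak M$, and it is $\mathfrak L$-invariant by the Jacobi identity.

### 3.1. Two algebras

Define three $\mathbb C[\hbar]$-superalgebras by generators $\bar x$, linear in $x$, and the following relations:
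$$\begin{aligned}
B:&\quad[\bar x,\bar y]=\hbar\big(\overline{[x,y]}+\omega(x,y)\big)&&(x,y\in\mathfrak G),\\
B_{\mathfrak L}:&\quad[\bar x,\bar y]=\hbar\,\overline{[x,y]}&&(x,y\in\mathfrak L),\\
A:&\quad[\bar x,\bar y]=\hbar\,\omega(x,y)&&(x,y\in\mathfrak M).
\end{aligned}$$
At $\hbar=1$, the substitution $\bar x=x-\Xi(x)$ identifies the first two with $U(\mathfrak G)$ and $U(\mathfrak L)$. Put $B'=A\otimes_{\mathbb C[\hbar]}B_{\mathfrak L}$.

Let $R$ be either $B$ or $B'$. It is free over $\mathbb C[\hbar]$ on the PBW monomials in a basis of $\mathfrak G$. We choose this basis adapted to $\mathfrak L\oplus\mathfrak M$, to parity, to weights and to powers of $\theta$. Since $R/\hbar R$ is supercommutative, we can define $\{a,b\}=\hbar^{-1}[a,b]$.

The algebra $R$ is graded by weight. It is also graded by *degree*, where
$$\deg\overline{x\theta^i}=\ell-i,\qquad\deg\hbar=\ell.$$
Let $R_{d,\nu}$ be the component of degree $d$ and weight $\nu$.

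Separately, give each $\bar x$ *order* $1$ and give $\hbar$ order $2$. Let $R^k$ be the span of all products of order at least $k$. Reordering a product never lowers its order, so the PBW monomials of order at least $k$, including powers of $\hbar$, form a basis of $R^k$. Hence
$$R^jR^k\subseteq R^{j+k},\qquad\{R^j,R^k\}\subseteq R^{j+k-2},\qquad\operatorname{gr}R=A\otimes\operatorname{Sym}(\mathfrak L).$$
We complete each homogeneous component for this filtration:
$$\widehat R=\bigoplus_{d,\nu}\ \varprojlim_k R_{d,\nu}/R^k_{d,\nu}.$$

Under $\{\,,\}$, the symmetrized quadratic elements of $A$ form the orthosymplectic Lie superalgebra of $(\mathfrak M,\omega)$. So for $x\in\mathfrak L$ there is a unique such element $\mu(x)$ with
$$\{\mu(x),\bar m\}=\overline{[x,m]}\qquad(m\in\mathfrak M).$$
We have $\{\mu(x),\mu(y)\}=\mu([x,y])$, and $\mu(x)$ has the same parity, weight and degree as $\bar x$.

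### 3.2. The splitting

**Proposition 3.** *There is a $\mathbb C[\hbar]$-algebra isomorphism $\Psi:\widehat{B'}\to\widehat B$ that preserves parity, weight and degree, identifies the order filtrations, and satisfies*
$$\Psi\big(\mu(x)\otimes1+1\otimes\bar x\big)=\bar x\qquad(x\in\mathfrak L).\tag{3}$$

*Proof.* The algebra $\mathfrak L$ acts on $B$ by the derivations $\{\bar x,\cdot\}$. They send $\bar y$ to $\overline{[x,y]}$, so they preserve the order filtration.

Symmetrization $s:\operatorname{Sym}(\mathfrak G)[\hbar]\to B$ is $\mathfrak L$-equivariant and preserves the gradings. It identifies the part of order $k$ with $B^k/B^{k+1}$. For $m\in\mathfrak M$, the map $B^{k+1}/B^{k+2}\to B^k/B^{k+1}$ induced by $\{\bar m,\cdot\}$ then becomes the $\mathbb C[\hbar]$-linear derivation $\partial_m$ with $\partial_m(y)=\omega(m,y)$.

*Step 1: lifting the relations of $A$.* We construct $\mathfrak L$-equivariant linear maps $\phi_k:\mathfrak M\to B$, for $k\geq1$, that preserve parity, weight and degree and satisfy
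$$\phi_k(m)\equiv\bar m\pmod{B^2},\qquad c_k(m,m'):=\{\phi_k(m),\phi_k(m')\}-\omega(m,m')\in B^k.$$
Start with $\phi_1(m)=\bar m$.

Given $\phi_k$, let $c$ be the class of $c_k$ modulo $B^{k+1}$. Regard $\mathfrak M$ as an abelian Lie superalgebra acting on $\operatorname{Sym}(\mathfrak G)[\hbar]$ through the $\partial_m$, and let $\delta$ be the Chevalley–Eilenberg differential. The Jacobi identity for three elements of $\phi_k(\mathfrak M)$, read in $B^{k-1}/B^k$, says that $\delta c=0$. The cochain $c$ is also $\mathfrak L$-invariant.

Identify $\mathfrak M$ with $\mathfrak M^*$ using $\omega$. The complex becomes the polynomial de Rham complex of the superspace $\mathfrak M$, tensored with $\operatorname{Sym}(\mathfrak L)[\hbar]$. Let $\iota$ be contraction with the Euler vector field. By Cartan's formula, $\mathsf E=\delta\iota+\iota\delta$ is multiplication by the sum of the form degree and the polynomial degree in $\mathfrak M$. It is invertible on forms of positive form degree. Therefore
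$$b=\mathsf E^{-1}\iota c\quad\text{satisfies}\quad\delta b=c.$$

The operators $\iota$ and $\mathsf E$ commute with the linear action of $\mathfrak L$, so $b$ is $\mathfrak L$-equivariant. Explicitly,
$$(\iota c)(m)=\sum_i\pm\,m^i\,c(m_i,m),$$
where $(m_i)$ and $(m^i)$ are homogeneous $\omega$-dual bases. We have $\deg m_i+\deg m^i=\ell$ and $\deg c(m_i,m)=\deg m_i+\deg m-\ell$. Thus $b$ preserves degree, as well as weight and parity, and its values have order $k+1$.

Put $\phi_{k+1}=\phi_k-s\circ b$. In $c_{k+1}$, the terms linear in $b$ contribute $-\delta b$ modulo $B^{k+1}$. The term quadratic in $b$ lies in $B^{2k}\subseteq B^{k+1}$. So $c_{k+1}$ takes values in $B^{k+1}$, which completes the induction.

The limit of the $\phi_k$ satisfies the defining relations of $A$. It therefore defines an $\mathfrak L$-equivariant homomorphism $\phi:A\to\widehat B$.

*Step 2: a commuting copy of $B_{\mathfrak L}$.* For $x\in\mathfrak L$ put $\psi(x)=\bar x-\phi(\mu(x))$. For $a\in A$, equivariance gives
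$$\{\bar x,\phi(a)\}=\phi(\{\mu(x),a\})=\{\phi(\mu(x)),\phi(a)\}.$$
So $\psi(x)$ supercommutes with $\phi(A)$. Consequently, for $x,y\in\mathfrak L$,
$$\overline{[x,y]}=\{\bar x,\bar y\}=\{\psi(x),\psi(y)\}+\phi(\mu([x,y])),$$
that is, $\{\psi(x),\psi(y)\}=\psi([x,y])$.

Thus $\phi$ and $\psi$ define a graded homomorphism $\Psi:B'\to\widehat B$ satisfying (3). It sends each generator $\bar y$ to $\bar y$ plus terms of order at least two. Hence it is filtered and induces the identity on $A\otimes\operatorname{Sym}(\mathfrak L)$. It therefore extends to a filtered isomorphism on each completed homogeneous component. ∎

## 4. Proof of Theorem A

Call a set of weights *bounded above* if it lies in a finite union of sets $\lambda-Q_+$. By PBW, a finitely generated $\mathfrak t$-semisimple $\mathfrak g_\ell$-module belongs to $\mathcal O$ exactly when its weight spaces are finite-dimensional and its weights are bounded above. The same holds for $\mathfrak l_\ell$.

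For $R=B$ or $B'$, let $\mathcal C(R)$ be the category of finitely generated $\mathfrak t^*$-graded $R$-modules such that:

- $\hbar$ acts as $1$;
- the graded components are finite-dimensional and the weights are bounded above;
- $\overline{t\theta^\ell}$ acts locally nilpotently for all $t\in\mathfrak t$.

We do not yet require that the grading come from the action of $\mathfrak t$.

**Lemma 4.** *Let $M\in\mathcal C(R)$ and $v\in M$. For all $d$ and $\nu$, we have $R^k_{d,\nu}v=0$ for $k\gg0$.*

*Proof.* The generators of degree zero are the $\overline{x\theta^\ell}$. They supercommute because $\ell\ge1$. Order the basis so that PBW monomials have the form $\hbar^au\,z_-z_+$. Here $u$ involves the generators of positive degree, $z_-$ those from $\mathfrak g^-\theta^\ell$, and $z_+$ those from $\mathfrak b\theta^\ell$.

There are finitely many monomials $\hbar^au$ of degree $d$. Each generator occurring in $z_+$ acts locally nilpotently, since it has positive weight, or comes from $\mathfrak t\theta^\ell$, or is odd with square zero. So only finitely many $z_+$ satisfy $z_+v\neq0$. For fixed $u$ and $z_+$, only finitely many $z_-$ give total weight $\nu$. Hence all but finitely many PBW monomials in $R_{d,\nu}$ kill $v$. ∎

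**Transport of modules.** By Lemma 4, the action on $M\in\mathcal C(R)$ extends uniquely to an action of $\widehat R$ that is *continuous*, meaning that $\widehat R^k_{d,\nu}v=0$ for $k\gg0$. Morphisms are $\widehat R$-linear. Also $\widehat Rv=Rv$ for all $v$, so submodules and generating sets are the same over $R$ and $\widehat R$.

Conversely, $\overline{t\theta^\ell}$ is locally nilpotent on any continuous module, because its $k$th power lies in $R^k_{0,0}$. Proposition 3 therefore gives an isomorphism of categories
$$\mathcal C(B')\cong\mathcal C(B)\tag{4}$$
that does not change the underlying graded spaces.

**Removing the Fock module.** The form $\omega$ pairs only opposite weights. Moreover, $\mathfrak m^0$ is purely odd because $\mathfrak t\subseteq\mathfrak l$. Therefore
$$B'/(\hbar-1)=W\otimes\mathrm{Cl}\otimes U(\mathfrak L),$$
where $W$ is the Weyl superalgebra of $\mathfrak M^-\oplus\mathfrak M^+$ and $\mathrm{Cl}$ is generated by $\mathfrak M^0$.

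Let $\mathcal F=W/W\mathfrak M^+\cong\operatorname{Sym}(\mathfrak M^-)$ be the Fock module. We use the algebraic Stone–von Neumann theorem. It says that $\mathcal F\otimes-$ is an equivalence from superspaces to $W$-modules on which $\mathfrak M^+$ is locally nilpotent, with inverse given by taking $\mathfrak M^+$-invariants.

Give the vacuum of $\mathcal F$ the weight $-(\ell+1)\rho(\mathfrak m)$. Then $N\mapsto\mathcal F\otimes N$ identifies $\mathcal C(B')$ with the category of finitely generated graded $\mathrm{Cl}\otimes U(\mathfrak L)$-modules $N$ that have finite-dimensional components, have weights bounded above, and on which every $t\theta^\ell-\xi(t)$ is locally nilpotent.

**The action of $\mathfrak t_\ell$.** An element $x\in\mathfrak t_\ell$ kills $\mathfrak M^0$ and preserves $\mathfrak M^\pm$. So $\mu(x)$ is a sum of symmetrized products of an element of $\mathfrak M^-$ and an element of $\mathfrak M^+$. Moving the latter to the right shows that $\mu(x)$ acts on $\mathcal F=\operatorname{Sym}(\mathfrak M^-)$ as
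$$\operatorname{ad}x-\tfrac12\operatorname{str}(\operatorname{ad}x|_{\mathfrak M^+}).$$
For $x\in\mathfrak t$, this is the action prescribed by our grading of $\mathcal F$. For $x=t\theta^j$ with $j\geq1$, it is locally nilpotent.

By (3), $x$ acts on the $\mathfrak g_\ell$-module corresponding to $\mathcal F\otimes N$ as $\mu(x)\otimes1+1\otimes x$. Hence $\mathfrak t$ acts on this module according to its grading exactly when it does so on $N$. Likewise, $t\theta^j-\kappa_j(t)$ is locally nilpotent on it exactly when it is locally nilpotent on $N$. So (4) restricts to the required equivalence $F$. The character formula is $\operatorname{ch}F(N)=\operatorname{ch}\mathcal F\cdot\operatorname{ch}N$.

**Verma and simple modules.** Suppose $\mathfrak g^0=\mathfrak t$. Let $N$ be the Verma module for $\mathfrak l_\ell$ of highest weight $(\lambda+(\ell+1)\rho(\mathfrak m),\kappa)$. The top weight space of $\mathcal F\otimes N$ is one-dimensional, of weight $\lambda$. It generates the module over $B'$, and hence over $B$. So $F(N)$ is a quotient of $M(\lambda,\kappa)$. Their characters agree because $P(\mathfrak g)=P(\mathfrak l)P(\mathfrak m)$, so they are isomorphic. Their simple tops then correspond under $F$. Together with Lemma 2, this proves Theorem A. ∎

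*Proof of Corollary 1.* In (1), the stabilizer of $\kappa_\ell$ in $\mathfrak g$ is purely even and equals its stabilizer in $\mathfrak e$. Apply Theorem A to both algebras, and note that $\rho(\mathfrak m)=\rho(\mathfrak m_{\bar0})-\rho_{\bar1}$.

In (2), the stabilizers in $\mathfrak g$ and $\mathfrak e$ are $\mathfrak{pe}(1)^{\oplus n}$ and $\mathfrak t$. In $\mathcal O^\kappa(\mathfrak t_\ell)$, every extension between nonisomorphic simple modules splits. On the other hand, $\mathfrak{pe}(1)^{\oplus n}$ has a nonsplit two-dimensional module with weights $0$ and $2\epsilon_1$. Pull it back to $(\mathfrak{pe}(1)^{\oplus n})_\ell$ and twist it by the character $(0,\kappa)$. This gives a nonsplit extension of nonisomorphic simple modules in the block $\kappa$. ∎

## 5. Proof of Theorem B

Write $L(\lambda,\kappa)=F(N)$, where $N$ is a simple $\mathrm{Cl}\otimes U(\mathfrak l_\ell)$-module. Since $N$ is finitely generated over $U(\mathfrak l_\ell)$, it has a simple $\mathfrak l_\ell$-quotient $L'$. Adjunction embeds $N$ in $\operatorname{Hom}_{\mathbb C}(\mathrm{Cl},L')$. So, as an $\mathfrak l_\ell$-module, $N$ is a finite direct sum of copies of $L'$ and its parity shift.

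Comparing top weights in Theorem A shows that $L'$ has highest weight $(\lambda',\kappa)$, where $\lambda'=\lambda+(\ell+1)\rho(\mathfrak m)$. Dividing each character by its top coefficient gives
$$\overline{\operatorname{ch}}\,L(\lambda,\kappa)=e^{-(\ell+1)\rho(\mathfrak m)}P(\mathfrak m)^{\ell+1}\,\overline{\operatorname{ch}}\,L'.\tag{5}$$

The functional $\Xi$ restricts to a character of $\mathfrak l_\ell$ that vanishes on $\mathfrak t$. Let $L''$ be the simple $\mathfrak l_{\ell-1}$-module of highest weight $(\lambda',\kappa_1,\dots,\kappa_{\ell-1})$. Its pullback to $\mathfrak l_\ell$, twisted by $\Xi$, is simple of highest weight $(\lambda',\kappa)$. Hence $\operatorname{ch}L'=\operatorname{ch}L''$. Since $\mathfrak l$ is classical by Lemma 2, formula (1) follows from (5) by induction on $\ell$.

For (2), put $\Pi=e^{-\sigma}\prod_jP(\mathfrak m^{(j)})^{j+1}$. Since $P(\mathfrak g)=P(\mathfrak k)\prod_jP(\mathfrak m^{(j)})$, we have
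$$\overline{\operatorname{ch}}\,M(\lambda,\kappa)=e^\lambda P(\mathfrak g)^{\ell+1}=\Pi\sum_\beta p(\beta)\,\overline{\operatorname{ch}}\,M_{\mathfrak k}(\lambda+\sigma-\beta).$$
Expand the Verma characters of $\mathfrak k$ into simple characters. By (1), $\Pi\cdot\overline{\operatorname{ch}}\,L_{\mathfrak k}(\nu+\sigma)=\overline{\operatorname{ch}}\,L(\nu,\kappa)$. Expansions in simple characters are unique by triangularity, so (2) follows. Only the finitely many $\beta\in Q_+$ with $\lambda-\nu-\beta\in Q_+$ contribute. ∎

**Example.** Take $\mathfrak{gl}(2|1)$ with its distinguished Borel subalgebra, $\ell=1$ and $\kappa_1=\epsilon_2$. This block is atypical. The algebra $\mathfrak k$ has one positive root, the nonsimple odd root $\alpha=\epsilon_1-\delta_1$. We have $\sigma=\epsilon_1-2\epsilon_2+\delta_1$ and $(\sigma,\alpha)=2$. Hence
$$\operatorname{ch}L(\lambda,\kappa)=e^\lambda\,\frac{(1+e^{\delta_1-\epsilon_2})^2}{(1-e^{\epsilon_2-\epsilon_1})^2}\cdot\begin{cases}1&\text{if }(\lambda,\alpha)=-2,\\1+e^{-\alpha}&\text{otherwise.}\end{cases}$$

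## 6. Proof of Theorem C

We use the following standard fact about Clifford algebras over a commutative $\mathbb C$-algebra [Kn, Chapter IV]. Suppose $E=(E_+\oplus E_-)\perp E'$, where $E_\pm$ are finitely generated projective, isotropic and in perfect duality. Then
$$\mathrm{Cl}(E)\cong\operatorname{End}(\Lambda E_-)\otimes\mathrm{Cl}(E'),\qquad \mathrm{Cl}(E)/\mathrm{Cl}(E)E_+\cong\Lambda E_-\otimes\mathrm{Cl}(E').\tag{6}$$

### 6.1. A filtration compatible with localization

Put $U=U(\mathfrak g_\ell)$. Give $x\theta^i$ *level* $2(\ell-i)$ if $x$ is even, and level $\ell-2i$ if $x$ is odd. The bracket of two odd elements preserves total level. Every other bracket lowers it by $2\ell$.

This defines an increasing filtration on $U$. It is bounded below, because only odd generators can have negative level, and each of them occurs at most once in a PBW monomial. By PBW,
$$\operatorname{gr}U=\mathrm{Cl}(E),\qquad E=C\otimes(\mathfrak g_{\bar1})_\ell,\qquad C=\operatorname{Sym}(\mathfrak e_\ell),$$
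with relations $xy+yx=[x,y]$ over $C$.

A nonzero $f\in S$ is a non-zero-divisor of level zero, and $\operatorname{ad}f$ lowers level by $2\ell$. So $\operatorname{ad}f$ is locally nilpotent, and the powers of $f$ form an Ore set. The identity
$$f^{-1}u=\sum_{k\ge0}(-\operatorname{ad}f)^k(u)\,f^{-k-1}$$
shows that the filtration extends to $U_f$ with $f^{-1}$ of level zero. It remains bounded below, and $\operatorname{gr}U_f=\mathrm{Cl}(E_f)$.

### 6.2. The matrix algebra

In type I, let $r=\dim\mathfrak u'$. Let $J_0\subseteq S$ be the ideal generated by the $r\times r$ minors of the pairing $\mathfrak u\times\mathfrak u'\to S$ given by $(x,y)\mapsto[x,y]\theta^\ell$.

We consider two choices of a subalgebra $\mathfrak p$, an ideal $\mathfrak a\subseteq\mathfrak p$, and an element $f$.

**(a)** $\ \mathfrak p=\mathfrak e_\ell\oplus\bigoplus_{i\ge\ell/2}\mathfrak g_{\bar1}\theta^i$, $\ \mathfrak a=\bigoplus_{i>\ell/2}\mathfrak g_{\bar1}\theta^i$, and $f=D\ne0$.

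**(b)** $\ \mathfrak g$ has type I, $\ \mathfrak p=\mathfrak e_\ell\oplus\mathfrak u_\ell$, $\ \mathfrak a=\mathfrak u_\ell$, and $0\ne f\in\sqrt{J_0}$.

Put $\mathfrak s=\mathfrak p/\mathfrak a$. Then $\mathfrak s=\mathfrak e_\ell$, except in case (a) with $\ell$ even. By PBW, the bimodule
$$T=U_f\otimes_{U(\mathfrak p)_f}U(\mathfrak s)_f$$
is filtered free over $U(\mathfrak s)_f$ of rank $2^{\dim(\mathfrak g_\ell/\mathfrak p)}$, and $\operatorname{gr}T=\mathrm{Cl}(E_f)/\mathrm{Cl}(E_f)\mathfrak a$. Let
$$\pi:U_f\longrightarrow\operatorname{End}_{U(\mathfrak s)_f}(T)$$
be the left action.

**Proposition 5.** *In case (a), $\pi$ is an isomorphism. In case (b), it is surjective with nilpotent kernel, and it is an isomorphism if $\dim\mathfrak u=\dim\mathfrak u'$.*

*Proof.* Since $T$ is filtered free of finite rank, $\operatorname{gr}\pi$ is the action of $\mathrm{Cl}(E_f)$ on $\operatorname{gr}T$. All filtrations are exhaustive and bounded below. So if $\operatorname{gr}\pi$ is surjective, then $\pi$ is surjective and $\operatorname{gr}\ker\pi=\ker\operatorname{gr}\pi$.

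*Case (a).* The module $E_+=C_f\otimes\mathfrak a$ is isotropic. Its pairing with $C_f\otimes\bigoplus_{i<\ell/2}\mathfrak g_{\bar1}\theta^i$ is block triangular, with diagonal blocks of determinant $D$. The pairing is therefore perfect. Correcting the second module by a linear map into $E_+$ gives an isotropic module $E_-$ dual to $E_+$.

Let $E'=(E_+\oplus E_-)^\perp$. Then $E_+\oplus E'=E_+^\perp=C_f\otimes\mathfrak p_{\bar1}$, so $\mathrm{Cl}(E')\cong\operatorname{gr}U(\mathfrak s)_f$. By (6), $\operatorname{gr}\pi$ is bijective.

*Case (b).* Put $E_-=C_f\otimes\mathfrak u'_\ell$. The map $C_f\otimes\mathfrak u_\ell\to E_-^*$ is block triangular. Its diagonal blocks are surjective, because $J_0$ generates the unit ideal of $C_f$. So the map is a split surjection, and we can write $C_f\otimes\mathfrak u_\ell=E_+\oplus E'$ with $E'$ its kernel.

The module $E'$ is orthogonal to all of $E_f$. By (6), $\operatorname{gr}\pi$ is surjective with kernel $\mathrm{Cl}(E_f)E'$. If $\dim\mathfrak u=\dim\mathfrak u'$, then $E'=0$.

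In general, every construction here respects the type I grading. Choose finitely many level-homogeneous generators of $E'$, and lift them to elements $k_i\in I:=\ker\pi$ of type I degree one. Induction on level gives $I=\sum_iU_fk_i$. Since $I$ is two-sided,
$$I^N=\sum U_f\,k_{i_1}\cdots k_{i_N}.$$
This vanishes for $N>\dim\mathfrak u_\ell$, because $U_f$ has no nonzero element of such a type I degree. ∎

The functor $T\otimes_{U(\mathfrak s)_f}-$ is ordinary induction from $\mathfrak p$. For odd $\ell$, Theorem C(1) follows from case (a). In type I, the condition $D\ne0$ forces $\dim\mathfrak u=\dim\mathfrak u'$, and $D$ is then a nonzero multiple of the square of the generator of $J_0$. So case (b) with $f=D$ completes the proof of Theorem C(1).

### 6.3. Proof of Theorem C(2)

Put $Z=S^{\mathfrak e}$. Identify $\mathfrak e^*$ with $\mathfrak e$ using the invariant form. Let $X\in\operatorname{End}_S(S\otimes\mathfrak g_{\bar1})$ be the adjoint action of the generic element of $\mathfrak e$. It is $\mathfrak e$-equivariant and skew-adjoint, and
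$$[x,y]\theta^\ell=(Xx,y)\qquad(x,y\in\mathfrak g_{\bar1}).$$
Its characteristic polynomial $q$ has coefficients in $Z$. Modulo $\mathfrak z$, the roots of $q$ are the nonzero numbers $(\xi,\alpha)$, where $\alpha$ runs over the odd roots. Since $D$ is a nonzero multiple of $\det X$, it lies in $Z\setminus\mathfrak z$. So it acts invertibly on $\mathfrak z$-power torsion modules.

Use case (a) of Proposition 5. In any $\mathfrak g_\ell$-module the $\mathfrak z$-power torsion vectors form a submodule, because $\mathfrak z$ is generated by finitely many commuting, locally ad-nilpotent elements. An $\mathfrak s$-module embeds in its induced module and generates it. So one is torsion exactly when the other is. Induction therefore identifies the torsion categories of $\mathfrak s$ and $\mathfrak g_\ell$. This finishes the proof for odd $\ell$.

Now let $\ell$ be even, so that $\mathfrak s=\mathfrak e_\ell\oplus\mathfrak g_{\bar1}\theta^{\ell/2}$. The algebra $S$ commutes with $\mathfrak s_{\bar1}$, so $Z$ is central in $U(\mathfrak s)$. Let $\widehat Z$ be the $\mathfrak z$-adic completion of $Z$, and denote $-\otimes_Z\widehat Z$ by a tilde. By PBW,
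$$\widetilde U(\mathfrak s)=\mathrm{Cl}(\mathcal E)\otimes_{\widetilde S}\widetilde U(\mathfrak e_\ell),\qquad\mathcal E=\widetilde S\otimes\mathfrak g_{\bar1}\theta^{\ell/2},$$
where $\mathcal E$ carries the perfect symmetric form $(Xx,y)$.

Choose a subset $H$ with $\mathbb C^\times=H\sqcup(-H)$. By Hensel's lemma, $q=q_+q_-$ in $\widehat Z[z]$, where $q_\pm$ is monic and its roots modulo $\mathfrak z$ lie in $\pm H$. The two factors are comaximal, so
$$\mathcal E=\mathcal E_+\oplus\mathcal E_-,\qquad\mathcal E_\pm=\ker q_\pm(X).$$
These summands are projective over $\widetilde S$, and they are stable under $X$ and under $\operatorname{ad}\mathfrak e_\ell$.

The polynomials $q_+(z)$ and $q_+(-z)$ are also comaximal, so $q_+(-X)$ is invertible on $\mathcal E_+$. For $x,y\in\mathcal E_+$,
$$(Xx,q_+(-X)y)=(q_+(X)Xx,y)=0.$$
Hence $\mathcal E_+$ is isotropic. The same argument applies to $\mathcal E_-$, and the two summands are therefore in perfect duality.

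Since $\mathcal E_+$ is $\operatorname{ad}\mathfrak e_\ell$-stable,
$$T'=\widetilde U(\mathfrak s)/\widetilde U(\mathfrak s)\mathcal E_+\cong\Lambda\mathcal E_-\otimes_{\widetilde S}\widetilde U(\mathfrak e_\ell)$$
is a $(\widetilde U(\mathfrak s),\widetilde U(\mathfrak e_\ell))$-bimodule. As a right module it is finitely generated and projective, and $\Lambda^0\mathcal E_-$ gives a free summand of rank one. So it is a progenerator.

The module $\mathcal E$ has level zero, and $T'$ is a filtered direct summand of a filtered free module of finite rank. The associated graded of the action map
$$\widetilde U(\mathfrak s)\to\operatorname{End}_{\widetilde U(\mathfrak e_\ell)}(T')$$
is the isomorphism (6) over $\widetilde C$, with $E'=0$. So the action map is an isomorphism.

We obtain a $\widehat Z$-linear Morita equivalence between $\widetilde U(\mathfrak s)$ and $\widetilde U(\mathfrak e_\ell)$. It preserves $\mathfrak z$-power torsion, and torsion $Z$-modules are canonically $\widehat Z$-modules. This proves Theorem C(2). ∎

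### 6.4. Proof of Theorem C(3)

**The ideal $J$.** We first show that $\sqrt{J_0}=J$. This is essentially a theorem of Taussky and Zassenhaus [TZ].

A matrix $a$ is a zero of $J_0$ exactly when some nonzero skew matrix $c$ satisfies $\operatorname{tr}(abc)=0$ for all symmetric $b$. Equivalently, there is a nonzero skew form $c$ with $c(au,v)=c(u,av)$ for all $u,v$.

If $a$ has a cyclic vector $w$, then $c(a^iw,a^jw)=c(w,a^{i+j}w)$ is symmetric in $i$ and $j$, so $c=0$. If $a$ has no cyclic vector, it has two independent eigencovectors with the same eigenvalue, and their wedge product is such a form. Hence $\sqrt{J_0}=J$. The first assertion of Theorem C(3) is now case (b) of Proposition 5.

**The case $JV\ne0$.** Let $V$ be simple with $JV\neq0$. The ideal $J$ is $\operatorname{ad}\mathfrak e_\ell$-stable, so $\{v:Jv=0\}$ is a submodule of $V$, and it must be zero. Since $J$ is finitely generated, some $f\in J$ is not locally nilpotent on $V$. The $f$-power torsion is also a submodule, so it is zero.

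Thus $V$ embeds in $V_f$, which is a simple $U(\mathfrak e_\ell)_f$-module. Hence $K(V)$ embeds in $K(V)_f=T\otimes_{U(\mathfrak e_\ell)_f}V_f$. The latter is simple over $U_f$ because $\pi$ is surjective.

Let $N\subseteq K(V)$ be a nonzero submodule and let $0\neq v\in V$. Then $N_f=K(V)_f$, so $N$ contains the nonzero vector $f^kv$ for some $k$. Therefore $N\supseteq V$, and $N=K(V)$.

**The case $JV=0$.** Here $r\ge1$. Take a basis $y_1,\dots,y_r$ of $\mathfrak u'$ and put $Y=\prod_j(y_j\theta^\ell)$. Give $K(V)$ its type I grading, with $V$ in degree zero. The submodule $UYV$ is nonzero, and by PBW its component of degree zero is $U(\mathfrak e_\ell)\Lambda^r(\mathfrak u_\ell)YV$.

For $x_1,\dots,x_r\in\mathfrak u_\ell$ and $v\in V$,
$$x_1\cdots x_rYv=\big(\operatorname{ad}x_1\cdots\operatorname{ad}x_r\big)(Y)\,v.$$
The operator on the right lies in the supercommutative algebra $U(\mathfrak g\theta^\ell)$. The ideal of that algebra generated by $\mathfrak u\theta^\ell$ kills $v$. Modulo this ideal, the operator equals $\pm\det([x_i,y_j\theta^\ell])$, which belongs to $J_0$ and so also kills $v$. Thus $UYV$ has no component of degree zero, and $K(V)$ is not simple. ∎

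### 6.5. Consequences for Whittaker modules

In Theorem C(1) and C(2), each $\mathfrak e_\ell$-module $V$ embeds in the corresponding $\mathfrak g_\ell$-module and generates it. Let $\zeta$ be any character of $\mathfrak e^+_\ell$. Each $x\in\mathfrak e^+_\ell$ is ad-nilpotent, so $x-\zeta(x)$ is locally nilpotent on $V$ exactly when it is locally nilpotent on the corresponding $\mathfrak g_\ell$-module. Hence, for every basic classical $\mathfrak g$ and every $\ell\geq1$, the equivalence of Theorem C(2) matches the simple Whittaker modules on the two sides.

For $\mathfrak{pe}(n)$, suppose that $\zeta(E_{i,i+1}\theta^\ell)\ne0$ for all $i$. Let $V$ be a simple $\mathfrak{gl}(n)_\ell$-module with a nonzero Whittaker vector $v$ for $\zeta$. The zero set of $\operatorname{Ann}_S(v)$ is nonempty. It consists of Hessenberg matrices with nonzero subdiagonal entries, and such matrices have cyclic vectors. So $Jv\ne0$, and $K(V)$ is simple for every central character of $V$. For these $\zeta$, this supplies the periplectic case omitted from the simplicity criterion in [CW, Theorem 3].
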